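\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thrm}[prp]{Theorem}
\newtheorem{crll}[prp]{Corollary}
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\textbf{Multi-time description of the $N$-wave interaction and global well-posedness at critical regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N$-wave resonant interaction in $2+1$ dimensions is critical in $L^2(\R^2)$, so its conservation laws do not by themselves exclude concentration. Large solutions have been constructed by inverse scattering, for smooth and rapidly decreasing data in a homogeneous medium. Here, we solve the large data problem in the critical space. We view space-time as a subspace of the multi-time of the Darboux system and derive a pointwise bound for each wave in terms of the initial data, without solving any inverse problem. With it, we prove the following results: $(i)$ the non-explosive system is globally well-posed for all data in $L^2(\R^2)$, also with arbitrary smooth bounded damping, gain and detuning; $(ii)$ in a homogeneous medium every solution scatters, and the wave operators are homeomorphisms of $L^2$; $(iii)$ in the explosive case, blow-up requires the $L^2$ norm to be unbounded; $(iv)$ the three-wave decay interaction with variable coupling, damping and detuning has global smooth solutions for all smooth data, in every space dimension.
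\end{abstract}

\section{Introduction}

Three wave packets whose carriers are in resonance exchange energy according to
\begin{equation}\label{3w}
\begin{aligned}
(\partial_t+c_1\cdot\nabla)q_1&=\mu\,\bar q_2q_3+\gamma_1q_1\,,\\
(\partial_t+c_2\cdot\nabla)q_2&=\mu\,\bar q_1q_3+\gamma_2q_2\,,\\
(\partial_t+c_3\cdot\nabla)q_3&=-\bar\mu\,q_1q_2+\gamma_3q_3\,.
\end{aligned}
\end{equation}
The $c_j\in\R^d$ are the group velocities, $\mu$ is the coupling, and the complex functions $\gamma_j$ describe damping, gain and detuning. This is a basic model of nonlinear optics, plasma physics and water waves, see \cite{KRB,Rauch,Ros}. For constant $\mu$ and $\gamma_j=0$ it is integrable. This was shown in one dimension by Zakharov and Manakov \cite{ZM}, and in higher dimensions by Ablowitz and Haberman \cite{AH} and Zakharov \cite{Zak}. The multidimensional inverse scattering method was developed by Cornille \cite{Cor}, Kaup \cite{K80} and Fokas and Ablowitz \cite{FA}, in parallel with Nizhnik's scattering theory for hyperbolic systems \cite{Niz}. Sung and Fokas \cite{SF} gave a rigorous solution of the Cauchy problem for the $N$-wave generalisation in $2+1$ dimensions, for smooth rapidly decreasing data of any size under a definiteness condition.\\

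From the point of view of analysis, the picture is incomplete. Three velocities span at most an affine plane, so the essential case is $d=2$. There the scaling $q\mapsto\lambda q(\lambda t,\lambda x)$ preserves the $L^2$ norm, which is exactly what the Manley--Rowe conservation laws control. A contraction argument based on the Loomis--Whitney inequality \cite{LW}, in the spirit of Tartar's work in one dimension \cite{Tar}, gives local solutions in $L^2$ and global ones for small data. For large data, the local existence time depends on the profile and not only on its norm. The same criticality affects smooth solutions as soon as the medium is inhomogeneous or dissipative, since inverse scattering is then unavailable in general.

We can now pose the problem addressed in this work: do all square-integrable data generate global solutions, do these solutions scatter, and does global existence survive the loss of integrability? For the defocusing Davey--Stewartson II equation, whose spectral problem is elliptic, the first two questions were answered by Nachman, Regev and Tataru \cite{NRT}. We are not aware of an earlier answer for resonant wave interactions. Our main results are:
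\begin{enumerate}
\item We prove a pointwise estimate, Theorem \ref{thm:point}. In a homogeneous medium it reads
$$|\beta_{ij}(t;s,\sigma)-\beta_{ij}(0;s,\sigma)|\le 5120\,e^{14M^2}\,m_i(0;s)\,m_j(0;\sigma)\,.$$
Here $(s,\sigma)$ labels a ray of the wave $\beta_{ij}$, $M$ bounds the $L^2$ norm of the solution, and $m_i(0;s)$ is the $L^2$ norm of the initial data along a line. The exponential dependence on $M^2$ is necessary.
\item We prove that the definite $N$-wave system is globally well-posed in $L^2(\R^2)$ for data of any size, with or without the terms $\gamma$. For the other reductions, a solution continues as long as its $L^2$ norm is bounded. See Theorem \ref{thm:gwp}.
\item We prove scattering and asymptotic completeness in $L^2(\R^2)$, Theorem \ref{thm:scat}.
\item We prove that \eqref{3w} has a global smooth solution for all smooth data, in any dimension, for all smooth $\gamma_j$ and all smooth nowhere vanishing $\mu$, Corollary \ref{cor:3w}.
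\end{enumerate}

The scattering operator we use, and the fact that the potential appears as the jump of a fundamental solution across a characteristic, are classical \cite{Niz,K80,SF}. Solving a hyperbolic system sideways is a familiar device in one-dimensional inverse problems \cite{Symes}. What we add is a two-sided comparison between the potential and the scattering kernel, valid on each characteristic line separately, with constants depending only on the $L^2$ norm. It replaces the inverse transform, and it remains useful when the kernel is no longer conserved.

The paper is organised as follows. Section \ref{sec:multi} recalls the multi-time structure of the system and fixes the norms. Section \ref{sec:kernel} introduces the scattering kernel and derives the pointwise estimate. Section \ref{sec:gwp} treats well-posedness and scattering. Section \ref{sec:three} specialises the results to three waves, and Section \ref{sec:concl} lists some open problems. Appendix \ref{app:volterra} contains a Volterra estimate used throughout, and the longer proofs are gathered in Appendix \ref{app:proofs}.

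\section{Multi-time description of the $N$-wave system}\label{sec:multi}

The Darboux system \cite{Dar} for an off-diagonal $N\times N$ matrix $\beta(u_1,\dots,u_N)$ is
\begin{equation}\label{darboux}
\partial_{u_k}\beta_{ij}=\beta_{ik}\beta_{kj}\,,\qquad i,j,k\ \text{distinct}\,.
\end{equation}
Its $N$ commuting times play identical roles, see \cite{Nij} for a variational account. Fix $N\ge3$, real numbers $a_1<\dots<a_N$ and arbitrary real numbers $b_1,\dots,b_N$, and map space-time into multi-time by
\begin{equation}
u_i=x+a_iy+b_it\,.
\end{equation}
For $i\ne j$, the lines on which $u_i$ and $u_j$ are constant are called the \emph{$(i,j)$-rays}. They are the integral curves of
$$D_{ij}=(a_j-a_i)\partial_t-(b_j-b_i)\partial_y+(a_ib_j-a_jb_i)\partial_x\,.$$
The number $\Delta_{ijk}=D_{ij}u_k$ is the determinant with rows $(1,a_i,b_i)$, $(1,a_j,b_j)$, $(1,a_k,b_k)$. The \emph{$N$-wave system} is
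\begin{equation}\label{Nw}
D_{ij}\beta_{ij}=\sum_k\Delta_{ijk}\,\beta_{ik}\beta_{kj}+(a_j-a_i)\gamma_{ij}\beta_{ij}\,,\qquad i\neq j\,,
\end{equation}
with $\beta_{ii}=0$. In other words, along each $(i,j)$-ray,
\begin{equation}\label{ray}
d\beta_{ij}=\sum_k\beta_{ik}\beta_{kj}\,du_k+\gamma_{ij}\beta_{ij}\,dt\,.
\end{equation}
For $\gamma=0$ this is the part of \eqref{darboux} that can be read within space-time. We assume that the $\gamma_{ij}=\bar\gamma_{ji}$ are smooth functions of $(t,x,y)$, with $|\gamma_{ij}|\le\Gamma(t)$ for a continuous function $\Gamma$. We always impose the reduction
\begin{equation}\label{red}
\beta_{ji}=\eps_i\eps_j\bar\beta_{ij}\,,\qquad \eps_i\in\{\pm1\}\,,
\end{equation}
which is compatible with \eqref{Nw}. It is called \emph{definite} if all the $\eps_i$ are equal. Reversing time gives a system of the same form, so we only argue for positive times.

We write $\beta_{ij}(t;s,\sigma)$ for the value of $\beta_{ij}$ at the point of time $t$ where $u_i=s$ and $u_j=\sigma$. Thus $\beta(t)$ is a matrix of integral kernels. For such matrices we put
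$$\|G\|^2=\sum_{i,j}\iint|G_{ij}(s,\sigma)|^2\,ds\,d\sigma\,,\qquad (G\circ G')_{ij}(s,\sigma)=\sum_k\int G_{ik}(s,r)G'_{kj}(r,\sigma)\,dr\,,$$
so that $\|G\circ G'\|\le\|G\|\,\|G'\|$. Since $du_i\wedge du_j=(a_j-a_i)\,dx\wedge dy$ at fixed time, $\|\beta(t)\|$ is equivalent to the usual $L^2(\R^2)$ norm. We also need the \emph{line norms}
\begin{equation}
m_j(t;\sigma)^2=\sum_k\int|\beta_{kj}(t;r,\sigma)|^2dr=\sum_k\int|\beta_{jk}(t;\sigma,r)|^2dr\,.
\end{equation}
The two sums agree by \eqref{red}, and $\sum_j\int m_j(t;\sigma)^2d\sigma=\|\beta(t)\|^2$.

The next two facts are well known for $\gamma=0$. Let $A=\mathrm{diag}(a_i)$, $B=\mathrm{diag}(b_i)$ and
\begin{equation}
L_y=\partial_y-A\partial_x+[A,\beta]\,,\qquad L_t=\partial_t-B\partial_x+[B,\beta]\,.
\end{equation}

\begin{prp}[Curvature of the Lax pair]\label{prp:lax}
If $\beta$ is a smooth solution of \eqref{Nw}, then $[L_y,L_t]$ is multiplication by the matrix with entries $(a_j-a_i)\gamma_{ij}\beta_{ij}$.
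\end{prp}
\begin{proof}
Put $U=[A,\beta]$ and $V=[B,\beta]$. Since $[A,V]=[B,U]$, the commutator equals $V_y-U_t-AV_x+BU_x+[U,V]$. Its $(i,j)$ entry is $D_{ij}\beta_{ij}-\sum_k\Delta_{ijk}\beta_{ik}\beta_{kj}$, which vanishes for $i=j$.
\end{proof}

\begin{prp}[Conservation law]\label{prp:energy}
In the definite case, a smooth solution on $[0,T]\times\R^2$ with compact support satisfies
\begin{equation}\label{energy}
\|\beta(t)\|^2\le(N-1)\,\|\beta(0)\|^2\exp\Big(2\int_0^t\Gamma\Big)\,.
\end{equation}
\end{prp}
\begin{proof}
Consider the two-form $\Omega=\sum_{i<j}(j-i)|\beta_{ij}|^2\,du_i\wedge du_j$. In the definite case $\re(\beta_{ji}\beta_{ik}\beta_{kj})$ is symmetric in $i,j,k$. By \eqref{ray}, a triple $i<j<k$ contributes to $d\Omega$ a cubic term with coefficient $(j-i)-(k-i)+(k-j)=0$. Hence
$$d\Omega=\sum_{i<j}2(j-i)\re\gamma_{ij}\,|\beta_{ij}|^2\,dt\wedge du_i\wedge du_j\,.$$
So the integral $E(t)$ of $\Omega$ over the plane of time $t$ satisfies $E'\le2\Gamma E$. Finally, $\|\beta\|^2\le2E\le(N-1)\|\beta\|^2$.
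\end{proof}

\section{Scattering kernel and pointwise estimate}\label{sec:kernel}

In this section $\beta$ is a smooth solution of \eqref{Nw}--\eqref{red} on $[0,T]\times\R^2$ with compact support. The signs $\eps_i$ are arbitrary. We set
\begin{equation}\label{consts}
M=\sup_{0\le t\le T}\|\beta(t)\|\,,\qquad g=\int_0^T\Gamma\,,\qquad\Lambda=4\cdot16^{M^2}\,,\qquad\Theta=\Lambda(1+M\Lambda)\,.
\end{equation}

\subsection{Comparison with the potential}

Fix a time $t$. The equation $L_y\psi=0$ says that $d\psi_k=\sum_l\beta_{kl}\psi_l\,du_l$ along each line $u_k=\mathrm{const}$ of the $(x,y)$ plane. Define
\begin{equation}
(V_\beta\psi)_k(p)=\sum_l\int^p\beta_{kl}\psi_l\,du_l\,,
\end{equation}
where the integral runs along $u_k=u_k(p)$ from $y=-\infty$ to $p$. For each $j$ and $\sigma\in\R$, define
\begin{equation}
(J^{j,\sigma}_\beta)_k=\sgn(j-k)\,\beta_{kj}(t;u_k,\sigma)\,\mathbf 1_{\{(j-k)(u_j-\sigma)>0\}}\,.
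\end{equation}
This is the result of applying $V_\beta$ to a unit point mass travelling along $u_j=\sigma$ in the $j$th component. Precisely, for $\phi\in C_c^\infty(\R;\C^N)$ and $\psi^0_k=\phi_k(u_k)$,
\begin{equation}\label{born}
V_\beta\psi^0=\sum_j\int J_\beta^{j,\sigma}\phi_j(\sigma)\,d\sigma\,.
\end{equation}

\begin{dfn}
Let $\chi^{j,\sigma}$ be the bounded solution of $\chi^{j,\sigma}=J^{j,\sigma}_\beta+V_\beta\chi^{j,\sigma}$. The \emph{scattering kernel} $K_{ij}(t;s,\sigma)$ is the value of $\chi_i^{j,\sigma}$ on the line $u_i=s$ for large positive $y$. Its column norms are
$$\kappa_j(t;\sigma)^2=\sum_i\int|K_{ij}(t;s,\sigma)|^2ds\,.$$
\end{dfn}

The defining equation is of Volterra type in $y$, with bounded and compactly supported coefficients, so its Neumann series converges uniformly. Each term is jointly continuous in $(t,x,y,\sigma)$ away from $u_j=\sigma$, by dominated convergence. Hence $K_{ij}$ is bounded, has compact support, and is continuous except possibly when $i=j$ and $s=\sigma$. We disregard these exceptional values below.

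\begin{prp}[Two-sided comparison]\label{prp:comp}
At each time,
\begin{gather}
|K_{ij}(t;s,\sigma)-\sgn(j-i)\beta_{ij}(t;s,\sigma)|\le\Lambda\,m_i(t;s)\,m_j(t;\sigma)\,,\label{comp1}\\
\kappa_j(t;\sigma)\le\Lambda\,m_j(t;\sigma)\,,\qquad m_j(t;\sigma)\le2\Lambda\,\kappa_j(t;\sigma)\,.\label{comp2}
\end{gather}
\end{prp}
The proof is given in Appendix \ref{pf:comp}. The last inequality is the essential one. When $\gamma=0$, the conservation law on the plane $u_j=\sigma$ controls only the signed sum $\sum_k\eps_k\sgn(k-j)\int|\beta_{kj}|^2dr$. The quantity $\kappa_j$ controls every term of this sum.

\subsection{Evolution of the kernel}

\begin{prp}\label{prp:evol}
We have $K(t)=K(0)+\int_0^tH(\tau)\,d\tau$, where at each time
\begin{gather}
|H_{ij}(t;s,\sigma)|\le\Gamma(t)\big(|\beta_{ij}(t;s,\sigma)|+2\Theta\,m_i(t;s)\,m_j(t;\sigma)\big)\,,\label{H1}\\
\Big(\sum_i\int|H_{ij}(t;s,\sigma)|^2ds\Big)^{1/2}\le\Gamma(t)\,\Theta\,m_j(t;\sigma)\,.\label{H2}
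\end{gather}
In particular, $K$ is independent of time when $\gamma=0$.
\end{prp}
The proof is given in Appendix \ref{pf:evol}. We can now state the main result of this section.

\begin{thrm}[Pointwise estimate]\label{thm:point}
There is a continuous increasing function $C(M,g)$, independent of $T$, $N$, the $a_i$ and the $b_i$, such that for $0\le t\le T$
\begin{equation}\label{point}
|\beta_{ij}(t;s,\sigma)|\le e^{g}\,|\beta_{ij}(0;s,\sigma)|+C(M,g)\,m_i(0;s)\,m_j(0;\sigma)\,.
\end{equation}
If $\gamma=0$, then
\begin{equation}\label{point0}
|\beta_{ij}(t;s,\sigma)-\beta_{ij}(0;s,\sigma)|\le5120\,e^{14M^2}\,m_i(0;s)\,m_j(0;\sigma)\,.
\end{equation}
\end{thrm}
\begin{proof}
By Minkowski's inequality, \eqref{H2} and \eqref{comp2},
$$\kappa_j(t;\sigma)\le\kappa_j(0;\sigma)+2\Lambda\Theta\int_0^t\Gamma(\tau)\,\kappa_j(\tau;\sigma)\,d\tau\,.$$
Gronwall's lemma and both parts of \eqref{comp2} give
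\begin{equation}\label{mcons}
m_j(t;\sigma)\le C_1\,m_j(0;\sigma)\,,\qquad C_1=2\Lambda^2e^{2\Lambda\Theta g}\,.
\end{equation}
Fix $i\ne j$, $s$ and $\sigma$, and put $P=m_i(0;s)m_j(0;\sigma)$. Using \eqref{comp1} at times $0$ and $t$, together with \eqref{H1} and \eqref{mcons}, we find
$$|\beta_{ij}(t)|\le|\beta_{ij}(0)|+\big(\Lambda+\Lambda C_1^2+2g\Theta C_1^2\big)P+\int_0^t\Gamma(\tau)|\beta_{ij}(\tau)|\,d\tau\,.$$
A second application of Gronwall's lemma proves \eqref{point}. If $\gamma=0$, then $K(t)=K(0)$ and we may take $g=0$. So \eqref{comp1} gives $|\beta_{ij}(t)-\beta_{ij}(0)|\le\Lambda(1+4\Lambda^4)P\le5\Lambda^5P$, and $5\Lambda^5\le5120\,e^{14M^2}$.
\end{proof}

\section{Global well-posedness and scattering}\label{sec:gwp}

\subsection{The solution space}

For an interval $I$, let $X(I)$ be the space of measurable $\beta$ satisfying \eqref{red} that are continuous along almost every ray and for which
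\begin{equation}
\|\beta\|_{X(I)}=\|\beta^*\|<\infty\,,\qquad\beta^*_{ij}(s,\sigma)=\sup_{t\in I}|\beta_{ij}(t;s,\sigma)|\,.
\end{equation}
It is a real Banach space. By dominated convergence and continuity of translations, its elements are continuous curves in $L^2(\R^2)$.

Suppose that $\int_I\Gamma<\infty$, and let $t_0$ be a point or an endpoint of $I$, possibly $\pm\infty$. Integrating along the $(i,j)$-ray with labels $(s,\sigma)$, put
$$\cN(\alpha,\delta)_{ij}(t;s,\sigma)=\sum_k\int_{t_0}^t\alpha_{ik}\delta_{kj}\,du_k\,,\qquad(\mathcal D\delta)_{ij}(t;s,\sigma)=\int_{t_0}^t\gamma_{ij}\delta_{ij}\,d\tau\,.$$
Along this ray $u_k$ is either constant, in which case its term vanishes, or strictly monotone. Therefore
\begin{equation}\label{LW}
\sum_k\int_I|\alpha_{ik}\delta_{kj}|\,|du_k|\le(\alpha^*\circ\delta^*)_{ij}(s,\sigma)\,,\qquad\|\cN(\alpha,\delta)^*\|\le\|\alpha^*\|\,\|\delta^*\|\,.
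\end{equation}
This is the Loomis--Whitney inequality in our setting. A \emph{solution} with data $\beta^0$ at $t_0$ is an element of $X(I)$ such that
\begin{equation}\label{duhamel}
\beta=\beta^0+\cN(\beta,\beta)+\mathcal D\beta\,,
\end{equation}
where $\beta^0$ is extended as a constant along rays. It satisfies \eqref{Nw} in the sense of distributions. All data are assumed to satisfy \eqref{red}.

\begin{prp}[Uniqueness and stability]\label{prp:stab}
Let $\int_{I_0}\Gamma<\infty$ and let $G$ be a nonnegative matrix of kernels with $\|G\|<\infty$. There is a constant $C_G$ such that the following hold for all $I\subset I_0$ and all $t_0$ as above.
\begin{enumerate}
\item Equation \eqref{duhamel} has at most one solution in $X(I)$.
\item Let $\alpha\in X(I)$ with $\alpha^*\le G$, and put $e=\beta^0+\cN(\alpha,\alpha)+\mathcal D\alpha-\alpha$. If $\|e\|_{X(I)}\le1/(8C_G^2)$, then \eqref{duhamel} has a solution with $\|\beta-\alpha\|_{X(I)}\le2C_G\|e\|_{X(I)}$.
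\end{enumerate}
\end{prp}
The proof is given in Appendix \ref{pf:stab}. It does not use integrability.

\subsection{Global solutions}

\begin{thrm}[Global well-posedness]\label{thm:gwp}
For every $\beta^0\in L^2(\R^2)$ there is a unique maximal solution with $\beta(0)=\beta^0$. It is defined on an open interval $(T_-,T_+)$ and belongs to $X(I)$ for each compact subinterval $I$.
\begin{enumerate}
\item The map $\beta^0\mapsto\beta\in X(I)$ is defined and Lipschitz near $\beta^0$. The estimates of Theorem \ref{thm:point} hold on almost every ray. Data in $C_c^\infty$ give smooth solutions.
\item If $T_+<\infty$, then $\|\beta(t)\|$ is unbounded as $t\to T_+$.
\item In the definite case, $(T_-,T_+)=\R$ and \eqref{energy} holds.
\end{enumerate}
\end{thrm}
\begin{proof}
Apply Proposition \ref{prp:stab} with $\alpha=\beta^0$ and $G=|\beta^0|$. By \eqref{LW} and dominated convergence, the error $e$ tends to zero in $X(I)$ as $I$ shrinks to $t_0$. This gives local existence, and uniqueness then gives the maximal solution.

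Let $I=[0,T]$ with $T<T_+$. Apply Proposition \ref{prp:stab} with $\alpha=\beta$ and $G=\beta^*+1_{\!*}$, where $1_{\!*}$ is any nonnegative kernel of finite norm, for instance zero. It shows that nearby data have solutions in $X(I)$ which converge to $\beta$ as the data converge to $\beta^0$. To compare two such solutions, write their difference $\delta$ as $\delta^0+\cN(\beta,\delta)+\cN(\delta,\beta)+\mathcal D\delta$ plus terms of norm $o(1)\|\delta\|_{X(I)}$. Estimate \eqref{inv} of Appendix \ref{pf:stab} then gives the Lipschitz bound.

Now take data $\beta^{0,n}\in C_c^\infty$ converging to $\beta^0$, with solutions $\beta^n\to\beta$ in $X(I)$. We use the standard theory of semilinear hyperbolic systems \cite{Rauch}: smooth compactly supported data have a unique smooth solution, which propagates at finite speed and continues as long as it stays bounded. While it exists in $I$, this solution equals $\beta^n$ by uniqueness, so its $L^2$ norm is at most $\|\beta^n\|_{X(I)}$. The right-hand side of \eqref{point} is bounded for data in $C_c^\infty$. Hence the smooth solution stays bounded and exists on all of $I$. Theorem \ref{thm:point} and, in the definite case, Proposition \ref{prp:energy} thus apply to $\beta^n$. They pass to the limit along a subsequence, because the initial line norms converge in $L^2(\R)$. This proves part 1 and \eqref{energy}.

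Taking norms in \eqref{point} gives
\begin{equation}\label{Xbound}
\|\beta\|_{X([0,T])}\le e^g\|\beta^0\|+C(M,g)\|\beta^0\|^2\,.
\end{equation}
Suppose that $T_+<\infty$ and that $\|\beta(t)\|$ is bounded on $[0,T_+)$. Then $\beta\in X([0,T_+))$ by \eqref{Xbound} and monotone convergence. By \eqref{LW}, the integrals in \eqref{duhamel} converge absolutely at $T_+$ on almost every ray. So $\beta$ extends to $X([0,T_+])$ and can be continued, a contradiction. This proves part 2, and part 3 follows from \eqref{energy}.
\end{proof}

\subsection{Wave operators}

\begin{thrm}[Scattering and asymptotic completeness]\label{thm:scat}
Assume that the reduction is definite and that $\int_\R\Gamma<\infty$, for example $\gamma=0$. Then every solution belongs to $X(\R)$, and the limits
$$\beta^\pm_{ij}(s,\sigma)=\lim_{t\to\pm\infty}\beta_{ij}(t;s,\sigma)$$
exist almost everywhere and in $L^2$. The maps $\beta^0\mapsto\beta^\pm$ are bijections of the space of Hermitian off-diagonal matrices with entries in $L^2(\R^2)$. They and their inverses are locally Lipschitz.
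\end{thrm}
\begin{proof}
By \eqref{energy}, the constants in \eqref{Xbound} are bounded independently of $T$, so $\beta\in X(\R)$. The limits exist by \eqref{LW} and dominated convergence. In particular, $\beta$ solves \eqref{duhamel} with $t_0=+\infty$ and data $\beta^+$. By Proposition \ref{prp:stab} it is the only such solution in $X(\R)$, so $\beta^0\mapsto\beta^+$ is injective.

Given any $\beta^+$, apply Proposition \ref{prp:stab} with $t_0=+\infty$, $I=[T,\infty)$ and $\alpha=\beta^+$. The error tends to zero as $T\to\infty$, so there is a solution on $I$ for large $T$. It extends to $\R$ by Theorem \ref{thm:gwp}, which proves surjectivity. The Lipschitz bounds follow as in the proof of Theorem \ref{thm:gwp}, with $I=\R$ and $t_0=0$ or $t_0=+\infty$. The case of $\beta^-$ is the same.
\end{proof}

\section{The case of three waves}\label{sec:three}

Take $N=3$, $(a_i)=(-1,0,1)$ and $(b_i)=(0,1,0)$, so that $\Delta_{123}=-2$. The rays $(1,2)$, $(2,3)$ and $(1,3)$ have velocities $(-1,-1)$, $(-1,1)$ and $(0,0)$. In the definite case, the substitution
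\begin{equation}\label{subst}
\beta_{12}=\frac{q_1}{\sqrt2}\,,\qquad\beta_{23}=\frac{q_2}{\sqrt2}\,,\qquad\beta_{13}=-\frac{q_3}{2}
\end{equation}
turns \eqref{Nw} into \eqref{3w} with $\mu=1$. Any three non-collinear velocities in $\R^2$ can be brought to these by a Galilean transformation and a linear change of the space variables. So Theorems \ref{thm:gwp} and \ref{thm:scat} apply to \eqref{3w} in the plane, for $\mu=1$ and all non-collinear velocities. For smooth data, no restriction on the dimension, the velocities or the behaviour at infinity is needed.

\begin{crll}\label{cor:3w}
Let $d\ge1$ and $c_1,c_2,c_3\in\R^d$. Let $\mu,\gamma_1,\gamma_2,\gamma_3$ be smooth complex functions on $\R\times\R^d$, with $\mu$ nowhere zero. For all data in $C^\infty(\R^d)$, system \eqref{3w} has a unique solution in $C^\infty(\R\times\R^d)$.
\end{crll}
\begin{proof}
Uniqueness is classical. Replacing $(q_1,q_2,q_3)$ by $(|\mu|q_1,|\mu|q_2,\mu q_3)$ reduces to $\mu=1$, at the cost of adding smooth functions to the $\gamma_j$. If the velocities are collinear, adjoin two space variables on which nothing depends, and give the velocities additional components that make them non-collinear. By uniqueness, the solution will not depend on the new variables.

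By finite speed of propagation, it suffices to solve up to a given time $T$ when the data and the $\gamma_j$ have compact support in space. After an affine change of variables, the space coordinates are $(x,y,z)$ with $z\in\R^{d-2}$, and the velocities are the three above, with no $z$ component. For each fixed $z$, the local smooth solution then solves \eqref{Nw}. Proposition \ref{prp:energy} and Theorem \ref{thm:point} bound its supremum in terms of $\int_0^T\Gamma$ and of the supremum, the $L^2$ norm and the line norms of the data on that slice. All of these are bounded uniformly in $z$. The solution therefore stays bounded and continues up to $T$.
\end{proof}

\begin{remark}
Definiteness cannot be dropped. For $(\eps_i)=(1,-1,1)$ one obtains the explosive interaction, which is \eqref{3w} with the opposite sign in front of $q_1q_2$. For $\mu=1$ and $\gamma=0$ it has the solution $q_1=q_2=q_3=1/(1-t)$. By finite speed of propagation, some data in $C_c^\infty$ blow up as well. Part 2 of Theorem \ref{thm:gwp} shows that the $L^2$ norm is then necessarily unbounded.
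\end{remark}

Let us now test \eqref{point0} on the lump solutions of \cite{Cor,K81}. Take real $f_k\in C_c^\infty(\R)$ with $\int f_k^2=1$, put $F_k(u)=\int_{-\infty}^uf_k^2$, and let $0<c<1/6$. The functions
\begin{equation}
\beta_{ij}=-\frac{f_i(u_i)f_j(u_j)}{c+F_1(u_1)+F_2(u_2)+F_3(u_3)}\,,\qquad i\neq j\,,
\end{equation}
solve \eqref{darboux}, hence \eqref{Nw} with $\gamma=0$. Along the rays $(1,2)$, $(2,3)$ and $(1,3)$, the remaining variable moves with speed $-2$, $-2$ and $1$. For large negative $t$ we therefore have
$$\beta_{12}=-\frac{f_1f_2}{c+1+F_1+F_2}\,,\qquad\beta_{23}=-\frac{f_2f_3}{c+1+F_2+F_3}\,,\qquad\beta_{13}=-\frac{f_1f_3}{c+F_1+F_3}\,.$$
Take such a time as the initial time. Direct integration gives $m_1^2\le2f_1^2/c$, $m_2^2\le2f_2^2$ and, using \eqref{energy}, $M^2=O(\log(1/c))$. For large positive $t$ we have $\beta_{12}=-f_1f_2/(c+F_1+F_2)$. On the rays where $F_1,F_2\le c$, the wave $\beta_{12}$ has changed by at least $|f_1f_2|/(6c)$, which is at least $m_1m_2/(12\sqrt c)$. So the constant in \eqref{point0} must grow exponentially in $M^2$.

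\section{Conclusions and perspectives}\label{sec:concl}

We have shown that the definite $N$-wave system in $2+1$ dimensions is globally well-posed in its critical space, and that in a homogeneous medium its solutions are parametrised by their incoming or outgoing free waves. Integrability enters at a single point, namely the curvature of the Lax pair in Proposition \ref{prp:lax}. The argument needs that curvature to be bounded by the field rather than to vanish, which is why damping, gain and detuning can be included.\\

Several questions remain. Uniqueness is proved in $X$, and we do not know whether it holds among all distributional solutions in $C(\R;L^2)$. Corollary \ref{cor:3w} does not cover couplings with zeros. Finally, for variable group velocities, two families of rays need not lie on a common family of surfaces. The multi-time coordinates $u_i$ are then lost, and a different idea seems to be required.

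\appendix

\section{A Volterra estimate on the plane}\label{app:volterra}

Let $v_1,\dots,v_n$ and $\ell$ be nonconstant affine functions on a plane. For a vector function $\psi$ on the plane, put
$$\psi_i^*(s)=\sup_{v_i=s}|\psi_i|\,,\qquad\|\psi^*\|^2=\sum_i\int\psi_i^*(s)^2\,ds\,.$$
The proof below uses the familiar device of splitting the potential into pieces of equal mass, as in \cite{CK}.

\begin{lmm}\label{lem:volterra}
Let $G_{ik}\ge0$ be functions on the plane, with $G_{ik}=0$ unless $(v_i,v_k)$ are coordinates, and put $\|G\|^2=\sum_{i,k}\iint G_{ik}^2\,dv_i\,dv_k$. Suppose that $\|\psi^*\|<\infty$ and that, on almost every line $v_i=\mathrm{const}$,
\begin{equation}
|\psi_i(p)|\le f_i(v_i(p))+\sum_k\int G_{ik}|\psi_k|\,|dv_k|\,,
\end{equation}
where the integral is over the part of that line on which $\ell\le\ell(p)$. Then
$$\|\psi^*\|\le4\cdot16^{\|G\|^2}\,\|f\|_{L^2(\R;\R^n)}\,.$$
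\end{lmm}
We allow $\ell$ to be constant along some of these lines, in which case the integral is over the whole line. The lemma applies to a half-plane or a strip by setting $\psi$ and $G$ equal to zero outside it.

\begin{proof}
Cut the plane along level lines of $\ell$ into $R=\lfloor4\|G\|^2\rfloor+1$ strips, numbered in the order of increasing $\ell$, on each of which $G$ has norm at most $1/2$. Let $n_r$ be the value of $\|\psi^*\|$ when $\psi$ is restricted to the $r$th strip. By the Cauchy--Schwarz inequality,
$$n_r\le\|f\|+\tfrac12(n_1+\dots+n_r)\,.$$
The partial sums $S_r=n_1+\dots+n_r$ therefore satisfy $S_r\le2S_{r-1}+2\|f\|$. Hence $\|\psi^*\|\le S_R\le2^{R+1}\|f\|$.
\end{proof}

\section{Proofs}\label{app:proofs}

In the first two proofs we use the notation of Appendix \ref{app:volterra} on a plane of fixed time, with $v_k=u_k$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Vbound}
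|(V_\beta\psi)_i(p)|\le m_i(t;u_i(p))\,\|\psi^*\|\,,\qquad\|(V_\beta\psi)^*\|\le M\|\psi^*\|\,.
\end{equation}

\subsection{Proof of Proposition \ref{prp:comp}}\label{pf:comp}
\begin{proof}
Fix $j$ and $\sigma$, and write $\chi=\chi^{j,\sigma}$. Each $\chi_k$ is bounded and vanishes on the lines $u_k=\mathrm{const}$ that miss the support of $\beta$. So $\|\chi^*\|<\infty$. Also $\|(J_\beta^{j,\sigma})^*\|=m_j(t;\sigma)$. Lemma \ref{lem:volterra} with $\ell=y$ and $G=|\beta|$ gives
\begin{equation}\label{chibound}
\|\chi^*\|\le\Lambda\,m_j(t;\sigma)\,.
\end{equation}
Since $|K_{ij}(t;s,\sigma)|\le\chi_i^*(s)$, this proves the first part of \eqref{comp2}. For large positive $y$ on the line $u_i=s$, we have $(J^{j,\sigma}_\beta)_i=\sgn(j-i)\beta_{ij}(t;s,\sigma)$. So \eqref{comp1} follows from the equation for $\chi$, \eqref{Vbound} and \eqref{chibound}.

For the second part of \eqref{comp2}, we solve the same equation sideways. Let $\Pi_\pm$ be the open half-planes $\pm(u_j-\sigma)>0$. Inside each of them, $(J_\beta^{j,\sigma})_k$ is constant along the lines $u_k=\mathrm{const}$. Hence $d\chi_k=\sum_l\beta_{kl}\chi_l\,du_l$ along these lines.

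If $k\ne j$, the line $u_k=s$ meets $\Pi_\pm$ in a half-line. At the far end of this half-line, either $y\to-\infty$ and $\chi_k=0$, or $y\to+\infty$ and $\chi_k=K_{kj}(t;s,\sigma)$. We integrate inwards from that end. If $k=j$, a line that meets $\Pi_\pm$ is contained in it, and we integrate from $y=-\infty$, where $\chi_j=0$. In both cases the hypothesis of Lemma \ref{lem:volterra} holds on $\Pi_\pm$, with $\ell=\mp u_j$ and $f_k(s)=|K_{kj}(t;s,\sigma)|$. Therefore the restrictions $\chi_\pm$ of $\chi$ to $\Pi_\pm$ satisfy
$$\|\chi_\pm^*\|\le\Lambda\,\kappa_j(t;\sigma)\,.$$
For $k\ne j$, the function $(V_\beta\chi)_k$ is continuous along $u_k=s$. So $\chi_k$ has a jump of modulus $|\beta_{kj}(t;s,\sigma)|$ where this line crosses $u_j=\sigma$. It follows that
$$|\beta_{kj}(t;s,\sigma)|\le(\chi_+)_k^*(s)+(\chi_-)^*_k(s)\,.$$
Taking the $L^2$ norm in $(k,s)$ gives $m_j(t;\sigma)\le2\Lambda\kappa_j(t;\sigma)$.
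\end{proof}

\subsection{Proof of Proposition \ref{prp:evol}}\label{pf:evol}
\begin{proof}
Let $\phi\in C_c^\infty(\R;\C^N)$ be independent of time. For each $t$, let $\psi$ be the solution of $L_y\psi=0$ with $\psi_k=\phi_k(u_k)$ for large negative $y$. It is smooth in $(t,x,y)$. By \eqref{born}, Fubini's theorem and uniqueness,
\begin{equation}\label{rep}
\psi=\psi^0+\sum_j\int\chi^{j,\sigma}\phi_j(\sigma)\,d\sigma\,.
\end{equation}
For large positive $y$ we thus have $\psi_i=\phi_i^+(t,u_i)$, where
$$\phi_i^+(t,s)=\phi_i(s)+\sum_j\int K_{ij}(t;s,\sigma)\phi_j(\sigma)\,d\sigma\,.$$

Put $\omega=L_t\psi$. It vanishes for large negative $y$, and $\omega_i=(\partial_t\phi_i^+)(t,u_i)$ for large positive $y$. Let $\tilde\beta_{kl}=\gamma_{kl}\beta_{kl}$. By Proposition \ref{prp:lax}, $(L_y\omega)_k=\sum_l(a_l-a_k)\tilde\beta_{kl}\psi_l$. Since $du_l=(a_l-a_k)\,dy$ along $u_k=\mathrm{const}$, this means that $\omega=V_{\tilde\beta}\psi+V_\beta\omega$. Inserting \eqref{rep}, we get $\omega=\sum_j\int\omega^{j,\sigma}\phi_j(\sigma)\,d\sigma$, where $\omega^{j,\sigma}$ is the bounded solution of
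\begin{equation}\label{omega}
\omega^{j,\sigma}=J^{j,\sigma}_{\tilde\beta}+V_{\tilde\beta}\chi^{j,\sigma}+V_\beta\omega^{j,\sigma}\,.
\end{equation}
Let $H_{ij}(t;s,\sigma)$ be the value of $\omega_i^{j,\sigma}$ on $u_i=s$ for large positive $y$. It has the same boundedness and continuity properties as $K$, for the same reason. We have shown that
$$\partial_t\phi_i^+(t,s)=\sum_j\int H_{ij}(t;s,\sigma)\phi_j(\sigma)\,d\sigma\,.$$
Since $\phi$ is arbitrary, integration in time gives $K(t)=K(0)+\int_0^tH$.

It remains to estimate $H$. We have $|\tilde\beta_{kl}|\le\Gamma|\beta_{kl}|$. By \eqref{Vbound} and \eqref{chibound}, the sum $F$ of the first two terms on the right of \eqref{omega} satisfies $\|F^*\|\le\Gamma(1+M\Lambda)m_j(t;\sigma)$. Lemma \ref{lem:volterra} with $\ell=y$ gives
$$\|(\omega^{j,\sigma})^*\|\le\Gamma\,\Theta\,m_j(t;\sigma)\,,$$
which implies \eqref{H2}. Evaluating \eqref{omega} for large positive $y$ and using \eqref{Vbound} once more,
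$$|H_{ij}(t;s,\sigma)|\le\Gamma|\beta_{ij}(t;s,\sigma)|+\Gamma(\Lambda+\Theta)\,m_i(t;s)\,m_j(t;\sigma)\,.$$
As $\Lambda\le\Theta$, this proves \eqref{H1}.
\end{proof}

\subsection{Proof of Proposition \ref{prp:stab}}\label{pf:stab}

We regard $G_{ij}$ as a function on space-time that is constant along the $(i,j)$-rays.

\begin{lmm}\label{lem:lin}
There is a constant $C_G$, independent of $I\subset I_0$ and of $t_0$, with the following property. If $\delta\in X(I)$ and $f$ is a nonnegative matrix of kernels such that, on almost every ray,
\begin{equation}\label{lin}
|\delta_{ij}(t)|\le f_{ij}+\sum_k\int\big(G_{ik}|\delta_{kj}|+|\delta_{ik}|G_{kj}\big)|du_k|+\int\Gamma|\delta_{ij}|\,|d\tau|\,,
\end{equation}
the integrals being taken between $t_0$ and $t$, then $\|\delta^*\|\le C_G\|f\|$.
\end{lmm}
\begin{proof}
It suffices to cover $I_0$ by finitely many intervals $J$ such that the estimate holds on every subinterval of $J$, with $t_0$ an endpoint. Indeed, we can then move away from $t_0$ one interval at a time. By \eqref{LW}, the contribution of the earlier intervals to \eqref{lin} is bounded by a kernel of norm at most $2\|G\|+\int_{I_0}\Gamma$ times the norm of $\delta$ on those intervals, and it can be added to $f$. Throughout, only triples with $\Delta_{ijk}\ne0$ contribute.

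\emph{Short intervals.} On a plane $u_j=\sigma$, the functions $(u_i,u_k)$ are coordinates. The condition $t\in J$ defines a strip in these coordinates whose width is $O(|J|)$, uniformly in $\sigma$. The $L^2$ norm of $G_{ik}$ on such a strip tends to zero with $|J|$, uniformly in the position of the strip, as one sees by approximating $G_{ik}$ by a bounded function with compact support. Apply the Cauchy--Schwarz inequality for each fixed $(j,\sigma)$ and then integrate in $\sigma$. The terms $G_{ik}|\delta_{kj}|$ contribute at most $\|\delta^*\|/6$ to the norm if $|J|$ is small. The terms $|\delta_{ik}|G_{kj}$ are treated in the same way on the planes $u_i=s$. If also $\int_J\Gamma\le1/6$, we obtain $\|\delta^*\|\le2\|f\|$. Any bounded range of times is covered by finitely many such intervals.

\emph{Large times.} Put $\Lambda_G=4\cdot16^{\|G\|^2}$ and $\eta=1/(6\Lambda_G)$. Write $G=G^c+G^s$, where $G^c$ is the restriction of $G$ to $[-R,R]^2$ and $R$ is so large that $\|G^s\|\le\eta$. Choose $T$ such that the integral of $\Gamma$ over $I_0\setminus[-T,T]$ is at most $\eta$, and such that no point with $|t|\ge T$ has $|u_i|,|u_j|,|u_k|\le R$ for a triple with $\Delta_{ijk}\neq0$. Let $J$ be the part of $I_0$ where $t\ge T$, or where $t\le-T$.

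On $J$, inequality \eqref{lin} holds with $G^c$ in place of $G$, without its last term, and with $f$ replaced by
$$f'=f+G^s\circ\delta^*+\delta^*\circ G^s+\eta\,\delta^*\,,\qquad\|f'\|\le\|f\|+3\eta\|\delta^*\|\,.$$
We divide the rays into three classes according to their labels $(s,\sigma)$.
\begin{itemize}
\item If $|s|$ and $|\sigma|$ are both larger than $R$, or both at most $R$, then all the terms containing $G^c$ vanish. So $\delta^*\le f'$ on these rays.
\item If $|s|\le R<|\sigma|$, only the terms $G^c_{ik}|\delta_{kj}|$ survive, and they involve only rays of the same class with the same $(j,\sigma)$. We apply Lemma \ref{lem:volterra} on the plane $u_j=\sigma$, with $v_i=u_i$ for $i\ne j$, $\psi_i=\delta_{ij}\mathbf 1_{\{|u_i|\le R\}}$ and $\ell=\pm t$. Integrating in $\sigma$ bounds the norm of $\delta^*$ on this class by $\Lambda_G$ times that of $f'$.
\item If $|\sigma|\le R<|s|$, we argue in the same way on the planes $u_i=s$.
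\end{itemize}
Altogether $\|\delta^*\|\le\Lambda_G\|f'\|\le\Lambda_G\|f\|+\frac12\|\delta^*\|$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:stab}]
The difference $\delta$ of two solutions $\beta$, $\beta'$ satisfies $\delta=\cN(\beta,\delta)+\cN(\delta,\beta')+\mathcal D\delta$. Lemma \ref{lem:lin}, applied with the kernel $\beta^*+\beta'^*$ and $f=0$, gives $\delta=0$.

For part 2, put $T_\alpha\delta=\cN(\alpha,\delta)+\cN(\delta,\alpha)+\mathcal D\delta$. This is a bounded operator on $X(I)$, since it preserves \eqref{red}. By Lemma \ref{lem:lin},
\begin{equation}\label{inv}
\|\delta\|_{X(I)}\le C_G\,\|(1-\theta T_\alpha)\delta\|_{X(I)}\,,\qquad0\le\theta\le1\,.
\end{equation}
By the method of continuity, $1-T_\alpha$ is invertible and its inverse has norm at most $C_G$. With $\beta=\alpha+\delta$, equation \eqref{duhamel} becomes
$$\delta=(1-T_\alpha)^{-1}\big(e+\cN(\delta,\delta)\big)\,.$$
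By \eqref{LW}, when $\|e\|_{X(I)}\le1/(8C_G^2)$ the right-hand side maps the closed ball of radius $2C_G\|e\|_{X(I)}$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is the required solution.
\end{proof}

\end{document}
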